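\documentclass[authoryear]{elsarticle}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainresult}{Main Result}
\newtheorem*{lemmaA}{Lemma A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\sat}{sat}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{Size of Exact Triangular Decompositions of Algebraic Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

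\begin{abstract}
Triangular decompositions in the sense of Wu, Lazard, and Thomas describe every solution of a polynomial system.
It has been an open question whether a decomposition in the sense of Lazard can be computed in time singly exponential in the number $n$ of variables.
In this paper, we answer it in the negative: already for five general quadratic equations, every decomposition of any of these kinds contains a polynomial of degree $2^{\Omega(2^n)}$.
We also show that, for systems of degree $d \geq 4$ over $\QQ$, the degree needed in the worst case lies between $(d/5)^{2^{n-1}}$ and $d^{2^{n-1}}$.
\end{abstract}
\maketitle

\section{Introduction}

We study the following problem: given a finite set $F \subset k[x_1,\ldots,x_n]$, where $k$ is a subfield of $\CC$, write the set $V(F)$ of its complex zeros as a finite union of pieces, each defined by inequations and by a \emph{triangular set} of equations, that is, equations with pairwise distinct leading variables.
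We call such a union an \emph{exact triangular decomposition}.
Examples are the zero decomposition of \citet{Wu}, the decomposition of \citet{Lazard} into quasi-components of regular chains, the decomposition into regular systems \citep{Wang}, and the Thomas decomposition into simple systems \citep{Thomas,BGLR}.
Exact decompositions are used in polynomial system solvers \citep{ChenMorenoMaza} and as a step in solving semi-algebraic systems \citep{CDMMXX}.
Their size is therefore a lower bound for the cost of a large family of algorithms.
We show that this size is doubly exponential in $n$, even for general systems, and we determine the worst-case degree up to a constant factor in the base of the exponential.

The situation is much better for decompositions in the sense of \citet{Kalkbrener}, in which the pieces are only required to be dense in $V(F)$.
Algorithms with singly exponential degree bounds are given in \citep{Szanto,PogudinSzanto}, and sharp estimates for the size of a triangular set describing the generic points of a variety are given in \citep{DahanSchost}.
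A single characteristic set also admits singly exponential bounds \citep{GalloMishra}.
However, as pointed out by \citet{GaoHuang}, who analyzed the case of Boolean polynomials, this does not bound the whole zero decomposition, in which the process is repeated on the loci where leading coefficients vanish.
Each repetition may square the degrees, and it was not clear whether a better algorithm could avoid this.
Chen, Davenport, May, Moreno Maza, Xia, and Xiao record as unknown whether decompositions in the sense of Lazard can be computed in singly exponential time \citep[Section~1]{CDMMXX}, and this is one of their motivations for introducing lazy decompositions.
We are not aware of any earlier lower bound for exact decompositions that is more than singly exponential.

Doubly exponential lower bounds are known for ideal membership \citep{MayrMeyer}, for generators of prime ideals \citep{Chistov}, and for quantifier elimination and cylindrical decomposition \citep{Heintz,DavenportHeintz}.
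These do not answer the question.
An exact decomposition need not provide generators of any ideal, its pieces may overlap, and their projections need not be compatible with each other.
Our lower bounds allow all of this, together with arbitrary inequations.

To state them, consider $c$ equations of degree $d$, where
\begin{equation}\label{eq:range}
c \geq 2 \text{ and } d \geq 4, \qquad\text{or}\qquad c \geq 5 \text{ and } d \geq 2,
\end{equation}
and set
\begin{equation}\label{eq:theta}
D_0 := \max\{\lfloor d/2\rfloor^c,\ d^{c-3}\}, \qquad \theta := \frac{D_0-1}{2} \geq \frac32 .
\end{equation}
The \emph{degree} of a decomposition is the largest total degree of a polynomial in its triangular sets.
We prove the following.

\begin{mainresult}[Theorem~\ref{thm:lower}]
Assume~\eqref{eq:range}, and let $m := n-c \geq 1$.
For a general system $F$ of $c$ polynomials of degree $d$ in $n$ variables and for every ordering of the variables, every exact triangular decomposition of $V(F)$ over $\CC$ has degree greater than $\theta^{2^{m-1}}$.
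For a Zariski dense set of systems with rational coefficients, every exact triangular decomposition over $\QQ$ has degree greater than $\theta^{2^{m}}$.
\end{mainresult}

\begin{mainresult}[Theorem~\ref{thm:terms}]
For every $n \geq 6$, there are five polynomials of degree at most two in $\QQ[x_1,\ldots,x_n]$, with coefficients of bit size $O(2^n)$, such that every exact triangular decomposition of their zero set contains a polynomial with more than $(3/2)^{2^{n-6}}$ terms.
\end{mainresult}

Thus no algorithm that writes its output in the dense or the sparse representation computes Wu, Lazard, or Thomas decompositions in singly exponential time (see Remark~\ref{rem:time}).
The degree bounds are close to optimal.

\begin{mainresult}[Theorem~\ref{thm:sharp}]
Let $\delta_k(n,d)$ be the least integer such that the zero set of every system of degree at most $d$ in $k[x_1,\ldots,x_n]$ has a Lazard decomposition over $k$ of degree at most $\delta_k(n,d)$.
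For $n \geq 3$ and $d \geq 4$,
\[
(d/5)^{2^{n-1}} < \delta_{\QQ}(n,d) \leq d^{2^{n-1}}
\qquad\text{and}\qquad
(d/5)^{2^{n-2}} < \delta_{\CC}(n,d) \leq d^{2^{n-2}}.
\]
\end{mainresult}

The lower bounds come from the double locus of a projection of $V(F)$, the double locus of a projection of that locus, and so on.
For curves and surfaces, double loci are known to govern the degrees in lexicographic Gr\"obner bases in general coordinates \citep{ConcaSidman,AhnKwakSong}; this is the closest earlier work on the geometric side.
We describe the iterated loci by fiber products, as is usual in multiple-point theory \citep{Kleiman}, and the resulting binary trees of points resemble the doubling by universal quantifiers in \citep{Heintz}.
What has to be shown is that \emph{no} choice of triangular sets avoids these loci (Section~\ref{sec:trees}), and that the loci can remain irreducible while their degree is squared at every step (Section~\ref{sec:construction}).

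\section{Preliminaries}\label{sec:prelim}

Throughout the paper, $k$ is a subfield of $\CC$ and $\A^n = \CC^n$.
Topological terms refer to the Zariski topology, and irreducibility is over $\CC$ unless another field is named.
A property holds for a \emph{general} point if it holds on a dense open set.
The \emph{bit size} of a rational number is the total length of its numerator and denominator.

The variables are ordered by $x_1 < \dots < x_n$ unless stated otherwise.
The \emph{leader} of a nonconstant polynomial $g$ is the greatest variable occurring in it, and $\lc(g)$ is the leading coefficient of $g$ with respect to its leader.

\begin{definition}
A \emph{triangular set} is a set $T$ of nonconstant polynomials with pairwise distinct leaders.
With $h := \prod_{g\in T}\lc(g)$, its \emph{quasi-component} and its \emph{saturated ideal} are
\[
W(T) := V(T)\setminus V(h) \qquad\text{and}\qquad \sat(T) := (T):h^\infty .
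\]
The set $T$ is a \emph{regular chain} if, for every $g \in T$, the polynomial $\lc(g)$ is a non-zero-divisor modulo the saturated ideal of the elements of $T$ with smaller leaders.
\end{definition}

The closure of $W(T)$ is $V(\sat(T))$.

\begin{definition}\label{def:exact}
An \emph{exact triangular decomposition} over $k$ of an algebraic set $V \subset \A^n$ is an equality
\[
V = \bigcup_{i=1}^{r} \bigl(V(T_i)\cap U_i\bigr),
\]
where the $T_i \subset k[x_1,\ldots,x_n]$ are triangular sets and the $U_i \subset \A^n$ are open sets defined over $k$.
The sets $V(T_i)\cap U_i$ are its \emph{pieces}.
It is a \emph{Lazard decomposition} if the $T_i$ are regular chains and the pieces are the $W(T_i)$.
\end{definition}

\begin{remark}
Our notion of a Lazard decomposition is the one in \citep{CDMMXX}; it is called a Lazard--Wu decomposition in \citep{ChenMorenoMaza}.
A decomposition over $k$ is also one over $\CC$, so lower bounds over $\CC$ apply to algorithms that extend the ground field.
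\end{remark}

The degree of a locally closed set is the sum of the degrees of the irreducible components of its closure.
In the rest of the section, we recall the general results that we will use.

\begin{theorem}[B\'ezout inequality; see {\citealp{Heintz}} and {\citealp[Section~12.3]{Fulton}}]\label{thm:bezout}
For closed sets $X, X' \subset \A^n$, we have $\deg(X\cap X') \leq \deg X\cdot\deg X'$, and the closure of the image of $X$ under a linear map has degree at most $\deg X$.
If $X$ is defined by polynomials of degree at most $d$, then its components of codimension $c$ have total degree at most $d^c$.
\end{theorem}

\begin{theorem}[Bertini; see {\citealp[Theorem~3.3.1]{Lazarsfeld}}]\label{thm:bertini}
Under a dominant morphism from an irreducible variety to $\PP^2$, the preimage of a general line is irreducible.
\end{theorem}

\begin{theorem}[see {\citealp[15.6.5]{EGA}}]\label{thm:ega}
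Let $X \to Y$ be a smooth morphism of schemes of finite type over $\CC$ with a section $e$.
Then the union, over all $y \in Y$, of the connected components of the fibers $X_y$ containing $e(y)$ is open in $X$.
\end{theorem}

\begin{theorem}[Hilbert irreducibility; see {\citealp[Chapter~3]{Serre}}]\label{thm:hilbert}
Let $X \to \A^r$ be an \'etale morphism of varieties over $\QQ$, with $X$ irreducible over $\QQ$.
Then, outside a thin subset of $\QQ^r$, the fiber over a rational point is a single orbit of $\mathrm{Gal}(\overline{\QQ}/\QQ)$.
Finite unions of thin sets and proper closed subsets of $\QQ^r$ are thin, and the complement of a thin set is Zariski dense.
\end{theorem}

\section{Trees on an algebraic set}\label{sec:trees}

In this section, we describe an obstruction to covering an algebraic set by pieces of small degree.
We start with its simplest instance.

\begin{example}
Let $V \subset \A^3$ be a curve with only finitely many pairs of distinct points $(a_1,a_2,a_3)$, $(a_1,a_2,a_3')$ on a common vertical line.
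Suppose that such a pair lies in a piece $V(g_1,g_2)\cap U \subset V$, where $g_1 \in \CC[x_1,x_2]$.
The conditions
\[
g_1(a_1,a_2) = g_2(a_1,a_2,a_3) = g_2(a_1,a_2,a_3') = 0
\]
are three equations in four unknowns.
Hence the pair moves in a family inside $V$, a contradiction.
One may try to put the two points into different pieces.
If the points are conjugate over the ground field, this does not help, because a piece containing one of them contains the other.
\end{example}

We now replace pairs by configurations of $2^s$ points.
Fix $c \geq 2$ and $m \geq 1$, and set $n := m+c$ and $\nu_s := m+2-s$ for $0 \leq s \leq m$.

\begin{definition}
An \emph{$s$-tree} is a family $\xi = (p_w)_{w\in\{0,1\}^s}$ of points of $\A^n$, called its \emph{leaves}, with the following property.
If the longest common prefix of two distinct words $w$ and $w'$ has length $i$, then $p_w$ and $p_{w'}$ agree in the coordinates $1,\ldots,\nu_s+i$ and differ in the coordinate $\nu_s+i+1$.
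The \emph{root} of $\xi$ is the point of $\A^{\nu_s}$ formed by the first $\nu_s$ coordinates of any leaf.
\end{definition}

Thus a $0$-tree is a point, and an $(s+1)$-tree is an ordered pair of $s$-trees whose roots differ exactly in the last coordinate.
We regard $x_1,\ldots,x_{\nu_s}$ as functions of an $s$-tree.
The $j$-th coordinate of $p_w$ depends only on the first
\[
\ell_j := \min\{s, \max\{0, j-\nu_s\}\}
\]
letters of $w$.
So the $s$-trees form an open subset of an affine space of dimension
\begin{equation}\label{eq:treedim}
\sum_{j=1}^n 2^{\ell_j} = \nu_s + (2^{s+1}-2) + (c-2)2^s = m-s+c\,2^s .
\end{equation}

\begin{definition}
For $F = (f_1,\ldots,f_c)$, we denote by $Y_s(F)$ the subscheme of the space of $s$-trees defined by the $c\,2^s$ equations $f_i(p_w) = 0$.
A tree in $Y_s(F)$ is \emph{regular} if the Jacobian matrix of these equations has rank $c\,2^s$ at it.
By~\eqref{eq:treedim}, this means that $Y_s(F)$ is smooth of dimension $m-s$ at this tree.
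\end{definition}

Let $\Gamma_s$ be the group of permutations of $\{0,1\}^s$ that preserve the lengths of longest common prefixes.
It is transitive on $\{0,1\}^s$.
It acts on $Y_s(F)$ by relabeling the leaves, and this action preserves roots and regularity.
A set of $s$-trees is \emph{symmetric} if it is $\Gamma_s$-invariant.

\begin{lemma}\label{lem:count}
Let $T$ be a triangular set and $U$ an open set with $V(T)\cap U \subset V(F)$.
If $V(T)\cap U$ contains all the leaves of a regular tree $\xi \in Y_s(F)$, then at most $m-s$ variables are not leaders of elements of $T$.
\end{lemma}

\begin{proof}
Let $g \in T$ have leader $x_j$.
Since $\ell_1 \leq \dots \leq \ell_j$, the value $g(p_w)$ depends only on the first $\ell_j$ letters of $w$.
So the vanishing of $g$ at all the leaves of a tree is expressed by $2^{\ell_j}$ equations.
Let $J$ be the set of indices of the variables that are not leaders.
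By~\eqref{eq:treedim} and Krull's height theorem, the set of trees with all leaves in $V(T)$ has dimension at least $\sum_{j\in J}2^{\ell_j} \geq |J|$ at $\xi$.
In a neighborhood of $\xi$, these trees have all leaves in $U$, so they belong to $Y_s(F)$.
Since $Y_s(F)$ has dimension $m-s$ at $\xi$, we obtain $|J| \leq m-s$.
\end{proof}

\begin{proposition}\label{prop:forced}
Let $Z \subset Y_{m-1}(F)$ be a symmetric irreducible locally closed curve consisting of regular trees.
Then, in every exact triangular decomposition of $V(F)$ over $\CC$, some triangular set contains a nonzero polynomial in $\CC[x_1,x_2]$ that vanishes on $Z$.
\end{proposition}

\begin{proof}
For each piece, the trees of $Z$ whose leaf $p_{0\ldots0}$ lies in this piece form a locally closed set.
These finitely many sets cover $Z$.
Hence, for some piece $V(T)\cap U$, this set contains a dense open subset $Z_1 \subset Z$.
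Since $Z$ is symmetric and irreducible,
\[
Z_2 := \bigcap_{\sigma\in\Gamma_{m-1}} \sigma Z_1
\]
is dense and open in $Z$.
By the transitivity of $\Gamma_{m-1}$, all the leaves of a tree in $Z_2$ lie in $V(T)\cap U$.
By Lemma~\ref{lem:count}, at most one variable is not a leader in $T$.
So $T$ contains a polynomial with leader $x_1$ or $x_2$.
It vanishes on $Z_2$, and therefore on $Z$.
\end{proof}

\section{Construction of a special system}\label{sec:construction}

In this section, we construct a system to which Proposition~\ref{prop:forced} applies with a curve of large degree.
The system will say that a point of $\A^3$, translated successively along several parabolas, lands on a fixed space curve.
Passing from $s$-trees to $(s+1)$-trees will remove one parabola and replace the space curve by a new one.

\begin{definition}
A pair $(S,\rho)$ is \emph{admissible} if $S \subset \A^M$ is a smooth irreducible locally closed curve, $\rho\colon \A^M\to\A^3$ is a linear map, and the closure $C$ of $\rho(S)$ is a curve of degree at least $4$ that is not contained in a plane.
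We set $D(S) := \deg C$.
Note that $D(S) \leq \deg S$.
\end{definition}

We will repeatedly use the fact that a nonzero polynomial of degree $e$ in three variables does not vanish on all of $\{0,\ldots,e\}^3$.

\begin{lemma}\label{lem:section}
Let $(S,\rho)$ be admissible, and let $D := D(S)$.
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item\label{it:section}
If a linear form $\lambda$ on $\A^3$ vanishes at none of the at most $D$ points at infinity of $C$, then there are $\eta_1,\ldots,\eta_D \in S$ such that the points $\rho(\eta_i)$ are distinct, the values $\lambda\rho(\eta_i)$ are equal, and $\lambda\rho$ is a local coordinate on $S$ at every $\eta_i$.
\item\label{it:secant}
For a general linear form $\lambda$, the set
\[
E_\lambda := \{(\eta,\eta') \in S^2 \mid \rho(\eta)\neq\rho(\eta'),\ \lambda\rho(\eta) = \lambda\rho(\eta')\}
\]
is an irreducible curve.
\end{enumerate}
\end{lemma}

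\begin{proof}
\ref{it:section} The base line of the pencil of planes $\lambda = \tau$ misses the projective closure of $C$, so a general plane of the pencil meets $C$ in $D$ distinct points.
All but finitely many points of $C$ are images of points of $S$ at which the differential of $\lambda\rho$ is nonzero.

\ref{it:secant} Write $P = \rho(\eta)$ and $P' = \rho(\eta')$.
By Theorem~\ref{thm:bertini}, it suffices to show that the map $(\eta,\eta')\mapsto [P-P'] \in \PP^2$, defined where $P \neq P'$, is dominant.
If it is not, its differential has rank at most one everywhere.
Then $\det(P-P', \dot P, \dot P') = 0$ identically, where dots denote derivatives with respect to local coordinates.
Fix $\eta'$ with $\dot P' \neq 0$, choose independent linear forms $l_1, l_2$ vanishing on $\dot P'$, and consider the functions $u_i := l_i(P-P')$ of $\eta$.
We obtain $u_1\dot u_2 - u_2\dot u_1 = 0$, so $u_1$ and $u_2$ are linearly dependent over $\CC$.
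Then $C$ lies in a plane, a contradiction.
\end{proof}

By Lemma~A in the Appendix, the conclusion of~\ref{it:secant} holds, unless $E_\lambda$ is empty, for every $\lambda$ outside the zero set of a nonzero polynomial of degree $(\deg S)^{O(1)}$.
This refinement is needed only to control bit sizes.

\begin{lemma}\label{lem:square}
Let $(S,\rho)$ be admissible.
There are $q, q' \in \QQ^3$ of bit size $O(\log\deg S)$ such that, for $\gamma(t) := tq+t^2q'$, the scheme
\[
E := \{(p,t,t',\eta,\eta') \in \A^3\times\A^2\times S^2 \mid t\neq t',\ \rho(\eta) = p+\gamma(t),\ \rho(\eta') = p+\gamma(t')\}
\]
is an irreducible curve with nonempty smooth locus $S'$.
Moreover, if $\rho'$ is the projection to $p$, then $(S',\rho')$ is admissible, and
\[
D(S') \geq \binom{D(S)}{2}, \qquad \deg S' \leq 64(\deg S)^2 .
\]
\end{lemma}

\begin{proof}
Let $D := D(S)$.
We choose linear forms $\lambda,\alpha,\beta$ on $\A^3$ one after another.
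\begin{enumerate}[itemsep=2pt]
\item The form $\lambda$ satisfies the hypothesis of Lemma~\ref{lem:section}\ref{it:section} and avoids the zeros of the polynomial of Lemma~A.
We obtain points $\eta_1,\ldots,\eta_D$ whose images $P_i := \rho(\eta_i)$ lie in a plane $\lambda = \tau$.
In particular, $E_\lambda$ is nonempty, so it is an irreducible curve.
\item The form $\alpha$ takes distinct values at $P_1,\ldots,P_D$.
It is then not proportional to $\lambda$.
\item The form $\beta$ is independent of $\lambda$ and $\alpha$, and, for every three of the points $P_i$, the second divided difference of the values $\beta(P_i)$ at the nodes $\alpha(P_i)$ is different from $1$.
Each such divided difference is a linear function of $\beta$, so at most $1+\binom D3$ planes are excluded.
\end{enumerate}
Each form has to avoid a surface of degree $(\deg S)^{O(1)}$, so it can be chosen with integer coefficients of bit size $O(\log\deg S)$.
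Let $q$ and $q'$ be the vectors for which $\gamma(t) = (0,t,t^2)$ in the coordinates $(\lambda,\alpha,\beta)$.

Write $P = \rho(\eta)$ and $P' = \rho(\eta')$.
The conditions defining $E$ are equivalent to $\lambda(P) = \lambda(P')$, $\alpha(P)\neq\alpha(P')$, and
\[
t-t' = \alpha(P-P'), \qquad t+t' = \frac{\beta(P-P')}{\alpha(P-P')}, \qquad p = P-\gamma(t).
\]
So $E$ is isomorphic to the subscheme of $S^2$ given by $\lambda\rho(\eta) = \lambda\rho(\eta')$ and $\alpha\rho(\eta)\neq\alpha\rho(\eta')$.
Its underlying set is open in $E_\lambda$ and contains $(\eta_i,\eta_j)$ for all $i\neq j$.
Hence $E$ is an irreducible curve.
Since $\lambda\rho$ is a local coordinate at $\eta_i$ and $\eta_j$, the scheme $E$ is smooth at $(\eta_i,\eta_j)$, and $\lambda(p) = \lambda\rho(\eta)$ is a local coordinate on $E$ there.
Therefore the closure $C'$ of $\rho'(S')$ is an irreducible curve not contained in the plane $\lambda = \tau$.

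Let $v_{ij} = v_{ji} \in C'$ be the value of $p$ at $(\eta_i,\eta_j)$.
It lies in the plane $\lambda = \tau$, and the parabola $v_{ij}+\gamma(\A^1)$ passes through $P_i$ and $P_j$.
On this parabola, $\beta$ is a monic quadratic polynomial in $\alpha$.
By the choice of $\beta$, the parabola contains no third point $P_l$.
Hence distinct unordered pairs $\{i,j\}$ give distinct points $v_{ij}$, and $\deg C' \geq \binom D2 \geq 4$.

The points $v_{12}, v_{13}, v_{14}$ are three distinct points of the parabola $P_1-\gamma(\A^1)$, so they are not collinear.
The only plane containing them is $\lambda = \tau$.
Thus $C'$ is not contained in a plane.

Finally, $E$ is open in the subscheme of $\A^5\times S^2$ defined by six equations of degree at most two.
Theorem~\ref{thm:bezout} gives $\deg S' \leq 64(\deg S)^2$.
\end{proof}

\begin{proposition}\label{prop:special}
Assume~\eqref{eq:range}, and let $m \geq 1$ and $n = m+c$.
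Let $\psi = (y_1,y_2,y_3)$ be a polynomial automorphism of $\A^3$ given by $y_1,y_2,y_3 \in \QQ[x_1,x_2,x_3]$ of degree at most two.
Then there exist a system $F$ of $c$ polynomials of degree at most $d$ in $\QQ[x_1,\ldots,x_n]$, a symmetric irreducible curve $Z$, open in $Y_{m-1}(F)$ and consisting of regular trees, and an integer $N > \theta^{2^{m-1}}$ such that
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item\label{it:deg} the image of $Z$ under $(y_1,y_2,y_3)$ is a curve of degree $N$;
\item\label{it:points} there are $\xi_1,\ldots,\xi_N \in Z$ with equal values of $y_1$ and distinct values of $y_2$, and $y_1$ is a local coordinate on $Z$ at each of them.
\end{enumerate}
For fixed $c$, $d$, and $\psi$, the coefficients of $F$ have bit size $O(2^m)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the initial curve.}
If $D_0 = \lfloor d/2\rfloor^c$, set $(r,e) := (c,\lfloor d/2\rfloor)$.
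Otherwise $D_0 = d^{c-3}$ and $c \geq 5$, and we set $(r,e) := (c-3,d)$.
In both cases, $r, e \geq 2$ and $e^r = D_0$.
Let $h_1,\ldots,h_r$ be general polynomials of degree $e$ in $r+1$ variables with rational coefficients.
The scheme $S_0 \subset \A^{r+1}$ that they define is a smooth irreducible curve of degree $D_0$ not contained in a hyperplane.
After a general linear change of coordinates, the projection $\rho_0$ to the first three coordinates maps $S_0$ birationally onto a curve of the same degree.
So $(S_0,\rho_0)$ is admissible and $D(S_0) = D_0$.
This pair does not depend on $m$.

\emph{Step 2: iteration.}
For $s = 0,\ldots,m-2$, we apply Lemma~\ref{lem:square} to $(S_s,\rho_s)$.
We denote the resulting parabola by $\gamma_{\nu_s}$, the scheme by $E_{s+1}$, and the admissible pair by $(S_{s+1},\rho_{s+1})$.
This defines $\gamma_j$ for $4 \leq j \leq m+2$.
For $D \geq 3$, we have
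\[
\frac{1}{2}\left(\binom D2-1\right) \geq \left(\frac{D-1}{2}\right)^2 .
\]
Hence $N := D(S_{m-1})$ satisfies $(N-1)/2 \geq \theta^{2^{m-1}}$.
Also, $64\deg S_s \leq (64\deg S_0)^{2^s}$.

Choose a linear form $\mu_1$ as in Lemma~\ref{lem:section}\ref{it:section} for $S_{m-1}$, which gives $\eta_1,\ldots,\eta_N \in S_{m-1}$.
Choose a linear form $\mu_2$ separating the points $\rho_{m-1}(\eta_i)$, and complete these forms to an invertible linear map $\mu = (\mu_1,\mu_2,\mu_3)$.
As before, the coefficients of $\mu$ can be taken to be integers of bit size $O(\log N)$.

\emph{Step 3: the system.}
For $0 \leq s \leq m-1$, define a map $\phi_s\colon\A^{\nu_s}\to\A^3$ of degree at most two by
\[
\phi_s(x_1,\ldots,x_{\nu_s}) := \mu^{-1}\psi(x_1,x_2,x_3) + \sum_{j=4}^{\nu_s}\gamma_j(x_j).
\]
In the first case of Step~1, let $F$ consist of the polynomials $h_i(\phi_0(x_1,\ldots,x_{m+2}), x_{m+3},\ldots,x_n)$.
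In the second case, let $F$ consist of the polynomials $h_i(x_{m+3},\ldots,x_n)$ and the three coordinates of $(x_{m+3},x_{m+4},x_{m+5})-\phi_0(x_1,\ldots,x_{m+2})$.
In both cases, $F$ consists of $c$ polynomials of degree at most $d$.
The bound on the bit size follows from $\log\deg S_s = O(2^s)$.

\emph{Step 4: the trees.}
For $0 \leq s \leq m-1$, consider the scheme
\[
Z_s := \{(x,\eta) \in \A^{\nu_s}\times S_s \mid \phi_s(x) = \rho_s(\eta)\}.
\]
Solving for $x_1,x_2,x_3$, we see that $Z_s \cong \A^{\nu_s-3}\times S_s$.
So $Z_s$ is smooth and irreducible of dimension $m-s$.
We claim that $Z_s$ is isomorphic to a symmetric open subscheme of $Y_s(F)$ in such a way that $(x,\eta)$ corresponds to a tree with root $x$.

For $s = 0$, we have $Z_0 \cong Y_0(F)$ by the definition of $F$.
Assume the claim for some $s \leq m-2$.
The $(s+1)$-trees both of whose halves lie in $Z_s$ form an open subscheme $Z'$ of $Y_{s+1}(F)$.
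It is symmetric, because $\Gamma_{s+1}$ is generated by the actions of $\Gamma_s$ on the two halves and by the exchange of the halves.
Write the roots of the halves as $(x,t)$ and $(x,t')$, where $x \in \A^{\nu_{s+1}}$.
Then $Z'$ is the scheme of tuples $(x,t,t',\eta,\eta')$ with $\eta,\eta' \in S_s$ and
\[
t\neq t', \qquad \rho_s(\eta) = \phi_{s+1}(x)+\gamma_{\nu_s}(t), \qquad \rho_s(\eta') = \phi_{s+1}(x)+\gamma_{\nu_s}(t').
\]
These are the conditions defining $E_{s+1}$, with $p = \phi_{s+1}(x)$.
Solving for $x_1,x_2,x_3$ again, we obtain $Z' \cong \A^{\nu_{s+1}-3}\times E_{s+1}$.
Under this isomorphism, the smooth locus of $Z'$ is $Z_{s+1}$.
The smooth locus is open and is preserved by every automorphism of $Z'$, so the claim follows.

We take $Z := Z_{m-1} \cong S_{m-1}$.
It is a smooth curve open in $Y_{m-1}(F)$, so its trees are regular.
On $Z$ we have $\psi(x_1,x_2,x_3) = \mu\rho_{m-1}(\eta)$.
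This gives~\ref{it:deg}, and the trees corresponding to $\eta_1,\ldots,\eta_N$ give~\ref{it:points}.
\end{proof}

\section{Lower bounds for degrees}\label{sec:lower}

Let $\cB$ be the affine space of $c$-tuples of polynomials of degree at most $d$ in $x_1,\ldots,x_n$.
We now pass from the special system to general points of $\cB$.

\begin{theorem}\label{thm:lower}
Assume~\eqref{eq:range}, let $m = n-c \geq 1$, and let $\theta$ be defined by~\eqref{eq:theta}.
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item\label{it:C}
There is a dense open set $\cB^0 \subset \cB$ such that, for every $F \in \cB^0$ and every ordering of the variables, every exact triangular decomposition of $V(F)$ over $\CC$ has degree greater than $\theta^{2^{m-1}}$.
\item\label{it:Q}
For every $F \in \cB(\QQ)$ outside a thin set and every ordering of the variables, every exact triangular decomposition of $V(F)$ over $\QQ$ has degree greater than $\theta^{2^{m}}$.
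\end{enumerate}
\end{theorem}

\begin{proof}
Permutations of the variables act on $\cB$, and there are finitely many of them.
So it suffices to treat the ordering $x_1 < \dots < x_n$.
Let
\[
\cX_s := \{(F,\xi) \mid F \in \cB,\ \xi \text{ is a regular tree in } Y_s(F)\}.
\]
This variety is defined over $\QQ$, and $\Gamma_s$ acts on it over $\cB$.
By the Jacobian criterion, the projection $\cX_s\to\cB$ is smooth of relative dimension $m-s$.

\ref{it:C} We apply Proposition~\ref{prop:special} with $\psi$ equal to the identity, and obtain $N > \theta^{2^{m-1}}$.
Let $\cX' \subset \cX_{m-1}$ be the open set on which $x_1$ is a local coordinate along the fiber.
The map $(F,x_1)\colon\cX'\to\cB\times\A^1$ is \'etale.
Let $\mathcal P$ be the open subset of the $N$-fold fiber product of $\cX'$ over $\cB\times\A^1$ consisting of the tuples $(F,\xi_1,\ldots,\xi_N)$ in which the values $x_2(\xi_i)$ are distinct.
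Then $\mathcal P$ is \'etale over $\cB\times\A^1$, so the map $\mathcal P\to\cB$ is open.

The smooth morphism $\cX_{m-1}\times_{\cB}\mathcal P\to\mathcal P$ has the sections $\xi_i$ for $1 \leq i \leq N$ and $\sigma\xi_1$ for $\sigma\in\Gamma_{m-1}$.
Let $\mathcal P^0 \subset \mathcal P$ be the set over which all of them lie in the connected component of the fiber containing $\xi_1$.
It is open by Theorem~\ref{thm:ega} and nonempty by Proposition~\ref{prop:special}.
Its image $\cB^0$ is therefore dense and open in $\cB$.

Let $(F,\xi_1,\ldots,\xi_N) \in \mathcal P^0$, and let $Z$ be the connected component of the curve of regular trees in $Y_{m-1}(F)$ containing $\xi_1$.
It is smooth, hence irreducible.
For every $\sigma\in\Gamma_{m-1}$, the components $\sigma Z$ and $Z$ both contain $\sigma\xi_1$, so $Z$ is symmetric.
Since $x_1$ is not constant on $Z$, the image of $Z$ under $(x_1,x_2)$ is an irreducible plane curve not contained in the line $x_1 = x_1(\xi_1)$.
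It meets this line in at least $N$ points, so its degree is at least $N$.
Proposition~\ref{prop:forced} now implies~\ref{it:C}.

\ref{it:Q} We apply Proposition~\ref{prop:special} with $\psi$ equal to the identity, with $m+1$ in place of $m$, and with the variables named $x_0 < x_1 < \dots < x_n$.
We obtain a system $G$, a symmetric irreducible curve $Z \subset Y_m(G)$, and $N > \theta^{2^m}$ trees in $Z$ with equal values of $x_0$ and distinct values of $x_1$.
These trees lie in the symmetric open subset $Z^* \subset Z$ on which $x_0$ is a local coordinate.

Deleting the coordinate $x_0$ from a tree $\xi \in Z^*$ gives an $m$-tree for the system $G|_{x_0 = x_0(\xi)} \in \cB$.
The Jacobian matrix of the latter tree is square, and it is obtained from that of $\xi$ by deleting the column of $x_0$.
It is invertible, because $dx_0$ does not vanish on the tangent line of $Z$ at $\xi$.
We thus have a $\Gamma_m$-equivariant morphism $Z^*\to\cX_m$.
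The $\QQ$-irreducible components of the smooth variety $\cX_m$ are disjoint, and $\Gamma_m$ permutes them.
Hence the component $X$ containing the image of $Z^*$ is $\Gamma_m$-invariant.

The morphism $X\to\cB$ is \'etale.
The set of $F$ such that $x_1$ takes at least $N$ values on the fiber $X_F$ is nonempty.
It is open, being the image of an open subset of the $N$-fold fiber product of $X$ over $\cB$.
By Theorem~\ref{thm:hilbert}, every $F \in \cB(\QQ)$ outside a thin set belongs to this open set and has the property that $X_F$ is a single Galois orbit.

Fix such an $F$ and a tree $\xi \in X_F$.
Then $x_1(\xi)$ is an algebraic number of degree at least $N$.
For every $\sigma\in\Gamma_m$, the tree $\sigma\xi \in X_F$ is conjugate to $\xi$, so all the leaves of $\xi$ are conjugate over $\QQ$.
Consequently, in any exact triangular decomposition over $\QQ$, a piece $V(T)\cap U$ containing one leaf contains all of them.
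By Lemma~\ref{lem:count} with $s = m$, every variable is a leader in $T$.
So $T$ contains a nonzero polynomial in $\QQ[x_1]$ vanishing at $x_1(\xi)$, and its degree is at least $N$.
\end{proof}

\begin{remark}
The incremental algorithm in \citep[Algorithm~8]{ChenMorenoMaza} decomposes $V(F)$ by first computing a Lazard decomposition for $F$ with one polynomial removed.
Applied to $n \geq 6$ general quadrics in $n$ variables, it thus decomposes the zero set of five of them.
By Theorem~\ref{thm:lower}, it produces a polynomial of degree greater than $(3/2)^{2^{n-6}}$, although the system has only $2^n$ solutions.
\end{remark}

\begin{remark}
Choosing linear coordinates adapted to the input does not remove the doubly exponential growth in the worst case.
Suppose in addition that $2c > n$, and let $r := n^2+1$.
The tuples $(A,F_1,\ldots,F_r) \in \mathrm{GL}_n\times\cB^r$ with $F_i\circ A \notin \cB^0$ for all $i$ form a set of dimension at most $n^2+r(\dim\cB-1) < \dim\cB^r$.
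So, for general $F_1,\ldots,F_r$ and \emph{every} $A$, some $F_i\circ A$ lies in $\cB^0$.
Since $2c > n$, the sets $V(F_i)$ are pairwise disjoint.
Hence an exact decomposition of their union gives one for each of them by shrinking the open sets.
Therefore the bound of Theorem~\ref{thm:lower}\ref{it:C} holds for this union in every linear coordinate system.
\end{remark}

\section{Lower bound for the number of terms}\label{sec:terms}

A polynomial of large degree may be sparse, and Theorem~\ref{thm:lower} says nothing about the coefficients of the input.
In this section, we address both points.

\begin{theorem}\label{thm:terms}
For every $n \geq 6$, there is a system $F$ of five polynomials of degree at most two in $\QQ[x_1,\ldots,x_n]$, with coefficients of bit size $O(2^n)$, such that every exact triangular decomposition of $V(F)$ over $\CC$ contains a polynomial with more than $(3/2)^{2^{n-6}}$ terms.
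\end{theorem}

\begin{proof}
We apply Proposition~\ref{prop:special} with $c = 5$, $d = 2$, $m = n-5$, and
\[
y_1 = x_1-x_2, \qquad y_2 = x_2+(x_1-x_2)^2, \qquad y_3 = x_3 .
\]
Here $\theta = 3/2$, so $N > (3/2)^{2^{n-6}}$.
Let $Q$ be the irreducible equation of the image of $Z$ under $(y_1,y_2)$.
By Proposition~\ref{prop:special}\ref{it:deg}, we have $\deg Q \leq N$.
By Proposition~\ref{prop:special}\ref{it:points}, the restriction of $Q$ to some line $y_1 = \tau$ is nonzero and has $N$ distinct roots.
Hence $\deg Q = N$, and $y_2^N$ occurs in $Q$.

The map $(x_1,x_2)\mapsto(y_1,y_2)$ is an automorphism of the plane.
So the irreducible equation of the image of $Z$ under $(x_1,x_2)$ is
\[
\widetilde Q := Q\bigl(x_1-x_2,\ x_2+(x_1-x_2)^2\bigr).
\]
A monomial $y_1^iy_2^j$ with $i+j \leq N$ has degree $i+2j$ in $x_1,x_2$, and this is less than $2N$ unless $j = N$.
Thus the top homogeneous part of $\widetilde Q$ is a constant multiple of $(x_1-x_2)^{2N}$.

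By Proposition~\ref{prop:forced}, every exact decomposition contains a nonzero multiple $g \in \CC[x_1,x_2]$ of $\widetilde Q$.
Setting $x_2 = 1$ in the top homogeneous part of $g$, we obtain a polynomial $\sum_{i=1}^{t} a_ix_1^{e_i}$ divisible by $(x_1-1)^{2N}$.
Here the $a_i$ are nonzero, the $e_i$ are distinct, and $t \geq 1$ is at most the number of terms of $g$.
We finish by the argument of Haj\'os's lemma.
Applying powers of $x_1\frac{d}{dx_1}$ and evaluating at $1$ gives $\sum_i a_ie_i^{\,l} = 0$ for $0 \leq l < 2N$.
If $t \leq 2N$, this contradicts the invertibility of the Vandermonde matrix.
So $t > 2N$.
\end{proof}

\begin{remark}\label{rem:time}
Consider any algorithm that computes exact triangular decompositions and lists the terms of the polynomials in its output.
By Theorem~\ref{thm:terms}, on five equations of degree at most two with coefficients of bit size $h$, it cannot run in $2^{n^{O(1)}}h^{O(1)}$ steps.
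This holds whether a step is a bit operation or an operation in $\QQ$, and also for randomized algorithms.
The theorem does not address outputs encoded by straight-line programs.
\end{remark}

\section{Upper bounds for degrees}\label{sec:upper}

The following lemma is a variant of the estimates of \citet{DahanSchost}, who obtain triangular sets from derivatives of the Chow form.
We give a short proof along the same lines, since we need a bound for the total degree.

\begin{lemma}\label{lem:chain}
Let $X \subset \A^n$ be a $k$-irreducible algebraic set of degree $D$.
Then there is a regular chain $T \subset k[x_1,\ldots,x_n]$, consisting of polynomials of degree at most $D$, such that $\sat(T)$ is the ideal of $X$ and no $\lc(g)$ with $g \in T$ vanishes identically on $X$.
\end{lemma}

\begin{proof}
Let $\zeta_1,\ldots,\zeta_n$ be the images of the variables in the function field $k(X)$.
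Let $J$ be the set of all $j$ such that $\zeta_j$ is algebraic over $k(\zeta_1,\ldots,\zeta_{j-1})$.
For $j \in J$, let $\pi_j$ be the minimal polynomial of $\zeta_j$ over this field, and let $e_j := \deg\pi_j$.

Fix $j \in J$.
Split the variables $x_i$ with $i < j$ into the tuple $y$ of those with $i\notin J$ and the tuple $z$ of those with $i \in J$.
The images of the variables $y$ are algebraically independent, and we identify the field they generate with $k(y)$.
Let $\zeta_z$ be the image of $z$, and let $(z_l,t_l)$, $1 \leq l \leq L$, be the distinct conjugates of $(\zeta_z,\zeta_j)$ over $k(y)$.
Choose a linear form $u$ in $z$, with integer coefficients, such that $u(z_l) = u(z_{l'})$ only if $z_l = z_{l'}$.
For new variables $v$ and $w$, let
\[
R := a(y)\prod_{l=1}^{L}\bigl(w-u(z_l)-vt_l\bigr) \in k[y,v,w],
\]
where $a(y)$ is the least common denominator of the coefficients of the product.
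The roots of $R$ in $w$ are distinct and conjugate over $k(y,v)$, and $R$ is primitive as a polynomial in $w$.
So $R$ is irreducible in $k(v)[y,w]$.
It is the equation of the closure of the image of $X$, considered over $k(v)$, under the linear map $(y, u(z)+vx_j)$.
Linear maps do not increase degrees, so $R$ has degree at most $D$ in $(y,w)$.

Let $g_j \in k[x_1,\ldots,x_j]$ be the coefficient of $v^{e_j}$ in
\[
R\big|_{w = u(z)+vx_j} = a(y)\prod_{l=1}^{L}\bigl(u(z-z_l)+v(x_j-t_l)\bigr).
\]
Then $\deg g_j \leq D$ and $\deg_{x_j}g_j \leq e_j$.
Exactly $e_j$ indices $l$ satisfy $z_l = \zeta_z$, and the corresponding $t_l$ are the roots of $\pi_j$.
Therefore
\[
g_j(\zeta_1,\ldots,\zeta_{j-1},x_j) = a(y)\prod_{l:\ z_l\neq\zeta_z}u(\zeta_z-z_l)\cdot\pi_j(x_j).
\]
So $g_j$ has degree $e_j$ in its leader $x_j$, it vanishes at $\zeta$, and $\lc(g_j)$ does not vanish at $\zeta$.

Let $T := \{g_j \mid j \in J\}$.
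Every element of $\sat(T)$ vanishes at $\zeta$.
Conversely, let $f(\zeta) = 0$.
The pseudoremainder of $f$ with respect to $T$ vanishes at $\zeta$ and has degree less than $e_j$ in $x_j$ for every $j \in J$.
Such a polynomial is zero, by induction on its leader and the definition of $J$ and $e_j$.
Hence $f \in \sat(T)$, and $\sat(T)$ is the ideal of $X$.
The same argument shows that the saturated ideal of $\{g_i \mid i \in J,\ i < j\}$ is the prime ideal generated by the relations among $\zeta_1,\ldots,\zeta_{j-1}$.
It does not contain $\lc(g_j)$, so $T$ is a regular chain.
\end{proof}

\begin{proposition}\label{prop:upper}
A $k$-irreducible algebraic set $X$ of dimension $m$ and degree $D$ has a Lazard decomposition over $k$ of degree at most $D^{2^m}$.
If $k = \CC$ and $m \geq 1$, it has one of degree at most $D^{2^{m-1}}$.
\end{proposition}

\begin{proof}
We use induction on $m$.
Let $T$ be given by Lemma~\ref{lem:chain}.
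Then
\[
X = W(T)\cup\bigcup_{g\in T}\bigl(X\cap V(\lc(g))\bigr).
\]
If $m = 0$, the intersections on the right are empty.
Otherwise, each of their $k$-irreducible components has dimension $m-1$ and, by Theorem~\ref{thm:bezout}, degree at most $D^2$.
Applying the induction hypothesis to these components gives the bound $(D^2)^{2^{m-1}} = D^{2^m}$.
For $k = \CC$, we start the induction at $m = 1$.
In this case the components are points, which are defined by linear polynomials, so degree $D$ suffices.
\end{proof}

\begin{theorem}\label{thm:sharp}
For all $n \geq 3$ and $d \geq 4$,
\[
(d/5)^{2^{n-1}} < \delta_{\QQ}(n,d) \leq d^{2^{n-1}}
\qquad\text{and}\qquad
(d/5)^{2^{n-2}} < \delta_{\CC}(n,d) \leq d^{2^{n-2}}.
\]
The same inequalities hold if Lazard decompositions are replaced by arbitrary exact triangular decompositions in the definition of $\delta_k(n,d)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:bezout}, a $k$-irreducible component of codimension $c$ of the zero set has degree at most $d^c$.
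By Proposition~\ref{prop:upper}, it has a Lazard decomposition of degree at most $d^{c2^{n-c}}$.
Over $\CC$, it is either a point or has a Lazard decomposition of degree at most $d^{c2^{n-c-1}}$.
Since $c2^{-c} \leq 1/2$, the upper bounds follow.

For the lower bounds, we apply Theorem~\ref{thm:lower} with $c = 2$ and $m = n-2$.
It remains to check that $\theta = (\lfloor d/2\rfloor^2-1)/2$ is at least $(d/5)^2$.
For $d = 4$, we have $\theta = 3/2$.
For $d \geq 5$, we have $\theta \geq ((d-1)^2-4)/8 \geq d^2/25$.
\end{proof}

\begin{remark}
Under~\eqref{eq:range}, the zero set of a general $F \in \cB$ is irreducible of degree $D = d^c$, and $\theta \geq D_0^{1/4} \geq D^{1/10}$.
By Theorem~\ref{thm:lower} and Proposition~\ref{prop:upper}, the least degree of its exact triangular decomposition over $\CC$ is $D^{\Theta(2^m)}$, with absolute implied constants.
By Lemma~\ref{lem:chain}, degree $D$ suffices for a decomposition in the sense of Kalkbrener.
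\end{remark}

\section*{Appendix}

The following quantitative form of Lemma~\ref{lem:section}\ref{it:secant} is used in Section~\ref{sec:construction}.
It relies on effective Noether forms \citep[Theorem~7]{Kaltofen}: for polynomials of degree at most $e \geq 2$ in a fixed number (at least two) of variables, there are polynomials in the coefficients, of degree at most $12e^6$, that vanish simultaneously exactly when the polynomial is reducible over $\CC$ or has degree less than $e$.

\begin{lemmaA}
Let $(S,\rho)$ be admissible, and let $K := 8(\deg S)^2$.
There is a nonzero polynomial of degree at most $12K^7$ in the coefficients of $\lambda$ such that, outside its zero set, $E_\lambda$ is empty or an irreducible curve.
\end{lemmaA}

\begin{proof}
Let $S \subset \A^M$, and let $X \subset \A^3\times\A^{2M}$ be the closure of the set of pairs $(\lambda,\omega)$ with $\omega \in E_\lambda$.
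This set is a vector bundle of rank two over a dense open subset of $S^2$, so $X$ is irreducible of dimension four.
It is a component of the intersection of $\A^3\times\overline{S}\times\overline{S}$ with a quadric, so $\deg X \leq 2(\deg S)^2$.
Every component of every fiber $X_\lambda$ has dimension at least one.
The points added by taking the closure form a set of dimension at most three, which meets a general fiber in finitely many points.
Hence, for general $\lambda$, the fiber $X_\lambda$ is the closure of $E_\lambda$, and it is an irreducible curve by Lemma~\ref{lem:section}\ref{it:secant}.

Let $u = (u_0,u_1)$ range over pairs of affine linear functions on $\A^{2M}$.
Recall that, for an irreducible curve in $\A^{2M}$, the closure of the set of pairs with a common zero on the curve is an irreducible hypersurface of degree at least two.
This is the Chow hypersurface, and it determines the curve.
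Consider
\[
I := \{(\lambda,\omega,u) \mid (\lambda,\omega) \in X,\ u_0(\omega) = u_1(\omega) = 0\}.
\]
It is a vector bundle over $X$, hence irreducible, and $\deg I \leq 4\deg X \leq K$.
The closure of its projection to the space of pairs $(\lambda,u)$ is an irreducible hypersurface whose fiber over a general $\lambda$ is the Chow hypersurface of $X_\lambda$.
Let $R(\lambda,u)$ be its irreducible equation, so $\deg R \leq K$.
For general $\lambda$, the polynomial $R(\lambda,\cdot)$ is squarefree, has degree $\deg_u R$, and has an irreducible zero set.
So it is irreducible, and one of the Noether forms for $e = \deg_u R$, evaluated at the coefficients of $R(\lambda,\cdot)$, is a nonzero polynomial $\Phi(\lambda)$ of degree at most $12K^7$.

Suppose that $\Phi(\lambda)\neq0$.
Then $R(\lambda,\cdot)$ is irreducible, and it vanishes on the Chow hypersurface of every irreducible closed curve contained in $X_\lambda$.
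So $X_\lambda$ contains at most one such curve.
Since $X_\lambda$ has no isolated points, it is empty or an irreducible curve.
The set $E_\lambda \subset X_\lambda$ is locally closed, and it has no isolated points either, because it is defined by one equation in a surface.
Hence it is empty or an irreducible curve.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Ahn et~al.(2010)]{AhnKwakSong}
Ahn, J., Kwak, S., Song, Y., 2010. The degree complexity of smooth surfaces of codimension 2. arXiv:1008.0978.

\bibitem[B\"achler et~al.(2012)]{BGLR}
B\"achler, T., Gerdt, V., Lange-Hegermann, M., Robertz, D., 2012. Algorithmic Thomas decomposition of algebraic and differential systems. J. Symbolic Comput. 47, 1233--1266.

\bibitem[Chen et~al.(2010)]{CDMMXX}
Chen, C., Davenport, J.~H., May, J.~P., Moreno~Maza, M., Xia, B., Xiao, R., 2010. Triangular decomposition of semi-algebraic systems. In: Proceedings of ISSAC 2010. arXiv:1002.4784.

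\bibitem[Chen and Moreno~Maza(2011)]{ChenMorenoMaza}
Chen, C., Moreno~Maza, M., 2011. Algorithms for computing triangular decompositions of polynomial systems. In: Proceedings of ISSAC 2011. arXiv:1104.0689.

\bibitem[Chistov(2009)]{Chistov}
Chistov, A.~L., 2009. Double-exponential lower bound for the degree of any system of generators of a polynomial prime ideal. St. Petersburg Math. J. 20, 983--1001.

\bibitem[Conca and Sidman(2005)]{ConcaSidman}
Conca, A., Sidman, J., 2005. Generic initial ideals of points and curves. J. Symbolic Comput. 40, 1023--1038.

\bibitem[Dahan and Schost(2004)]{DahanSchost}
Dahan, X., Schost, \'E., 2004. Sharp estimates for triangular sets. In: Proceedings of ISSAC 2004, 103--110.

\bibitem[Davenport and Heintz(1988)]{DavenportHeintz}
Davenport, J.~H., Heintz, J., 1988. Real quantifier elimination is doubly exponential. J. Symbolic Comput. 5, 29--35.

\bibitem[Fulton(1998)]{Fulton}
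Fulton, W., 1998. Intersection Theory, 2nd ed. Springer.

\bibitem[Gallo and Mishra(1991)]{GalloMishra}
Gallo, G., Mishra, B., 1991. Efficient algorithms and bounds for Wu--Ritt characteristic sets. In: Effective Methods in Algebraic Geometry. Birkh\"auser, 119--142.

\bibitem[Gao and Huang(2012)]{GaoHuang}
Gao, X.-S., Huang, Z., 2012. Characteristic set algorithms for equation solving in finite fields. J. Symbolic Comput. 47, 655--679. arXiv:1011.6505.

\bibitem[Grothendieck(1966)]{EGA}
Grothendieck, A., 1966. \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie. Publ. Math. IH\'ES 28.

\bibitem[Heintz(1983)]{Heintz}
Heintz, J., 1983. Definability and fast quantifier elimination in algebraically closed fields. Theoret. Comput. Sci. 24, 239--277.

\bibitem[Kalkbrener(1993)]{Kalkbrener}
Kalkbrener, M., 1993. A generalized Euclidean algorithm for computing triangular representations of algebraic varieties. J. Symbolic Comput. 15, 143--167.

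\bibitem[Kaltofen(1995)]{Kaltofen}
Kaltofen, E., 1995. Effective Noether irreducibility forms and applications. J. Comput. System Sci. 50, 274--295.

\bibitem[Kleiman(1981)]{Kleiman}
Kleiman, S.~L., 1981. Multiple-point formulas I: Iteration. Acta Math. 147, 13--49.

\bibitem[Lazard(1991)]{Lazard}
Lazard, D., 1991. A new method for solving algebraic systems of positive dimension. Discrete Appl. Math. 33, 147--160.

\bibitem[Lazarsfeld(2004)]{Lazarsfeld}
Lazarsfeld, R., 2004. Positivity in Algebraic Geometry I. Springer.

\bibitem[Mayr and Meyer(1982)]{MayrMeyer}
Mayr, E.~W., Meyer, A.~R., 1982. The complexity of the word problems for commutative semigroups and polynomial ideals. Adv. Math. 46, 305--329.

\bibitem[Pogudin and Sz\'ant\'o(2018)]{PogudinSzanto}
Pogudin, G., Sz\'ant\'o, \'A., 2018. Irredundant triangular decomposition. In: Proceedings of ISSAC 2018. arXiv:1802.01624.

\bibitem[Serre(2008)]{Serre}
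Serre, J.-P., 2008. Topics in Galois Theory, 2nd ed. A K Peters.

\bibitem[Sz\'ant\'o(1999)]{Szanto}
Sz\'ant\'o, \'A., 1999. Computation with polynomial systems. Ph.D. thesis, Cornell University.

\bibitem[Thomas(1937)]{Thomas}
Thomas, J.~M., 1937. Differential Systems. AMS Colloquium Publications 21.

\bibitem[Wang(2000)]{Wang}
Wang, D., 2000. Computing triangular systems and regular systems. J. Symbolic Comput. 30, 221--236.

\bibitem[Wu(1986)]{Wu}
Wu, W.-T., 1986. Basic principles of mechanical theorem proving in elementary geometries. J. Automat. Reason. 2, 221--252.

\end{thebibliography}

\end{document}
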